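\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\WO}{\mathring{W}^{1,2}}

\title[Parabolic equations with measurable coefficients]
{Parabolic equations with measurable coefficients:
a proof by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kim and Krylov on
$W^{1,2}_p$-solvability, $p>2$, of non-divergence parabolic equations
whose leading coefficients are measurable in one space variable and VMO
in the other variables. The a priori estimate comes from integration by
parts, a mollifier acting in the regular variables, and the
Hardy--Littlewood theorem. No auxiliary equation is solved in deriving
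it, and neither interior regularity theory nor sharp functions are used.
We also shorten the proof of the companion theorem for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

This note returns to the article \cite{KK}, in which Kim and Krylov
proved that the Cauchy problem for
\begin{equation}\label{eq}
Lu:=u_t+a^{jk}(t,x)u_{x^jx^k}+b^j(t,x)u_{x^j}+c(t,x)u=f
\end{equation}
is uniquely solvable in $W^{1,2}_p$, $p>2$, when the $a^{jk}$ are
measurable in $x^1$ and VMO in $(t,x')$. Here $x=(x^1,x')\in\bR^d$.
Our purpose is to prove the same theorem in a simpler way.

Equations with VMO coefficients were first treated by singular integrals
and commutators \cite{CFL,BC}. Krylov \cite{Kr1} replaced these tools by
estimates of sharp functions, and his method was carried over to
coefficients measurable in $x^1$ in \cite{KK0,KK}. It was later
streamlined in \cite{Kr2}, where boundary-value problems give way to
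equations in the whole space. Dong \cite{D1,D2} reached all
$p\in(1,\infty)$ and wider classes of coefficients by using the $L_p$
theory of divergence form equations; see also the survey \cite{D3}. The
level set method of Caffarelli and Peral \cite{CP} is an alternative to
sharp functions.

The proofs of the Kim--Krylov theorem known to us share one plan. One
freezes the coefficients in $(t,x')$, which gives an operator $L_0$, and
solves an equation for $L_0$ in order to split off from $u$ a function
$h$ with $L_0h=0$. One proves interior H\"older estimates for some
derivatives of $h$, by a bootstrap and embedding theorems or by the
Krylov--Safonov theorem. The Fefferman--Stein theorem then gives the
estimate for functions with small support, and a partition of unity and
a large parameter finish the proof.

We do not introduce $h$ at all. Let $A$ be a mollifier in $(t,x')$, put
$S=I-A$, and write
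$$
u=(I-S^m)u+S^mu,\qquad m=d+2.
$$
The first term is a mollification of $u$. Its derivatives of the types
$u_t$ and $u_{xx'}$ are bounded for a reason that has nothing to do with
the equation. As for the second term, $S$ commutes with $L_0$, and by
Taylor's formula $Sv$ is controlled by $v_t$ and $v_{xx}$. So if the
$L_2$ estimate for $L_0$ is applied to $Sv$, cut off at a large scale
$\kappa$, the error made by the cutoff is $\kappa^{-1}$ times the
quantity being estimated for $v$. Doing this $m$ times gains
$\kappa^{-m}$, which beats the factor $\kappa^{m/2}$ coming from the
volume. This observation (Lemma \ref{iter}) takes the place of both the
solvability theory and the regularity theory for $L_0$. A short stopping
argument then gives the global $L_p$ estimate without a partition of
unity. The only theorem of harmonic analysis that we use is the
Hardy--Littlewood maximal theorem; even the $L_p$ estimate for the heat
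equation is not assumed. Unlike \cite{D1,D2}, we do not treat $p<2$.

Several ingredients are borrowed. Mollification was used for Schauder
estimates by Trudinger \cite{Tr}, and mollification in part of the
variables by Dong and S.~Kim \cite{DK}. Splittings by $(I-A)^m$, with
$A$ the semigroup of the operator under study, are familiar from the
theory of singular integrals without kernels \cite{BK,ACDH}.
Lemma \ref{real} is a variant of the level set arguments of
\cite{CP,ACDH} and of the stopping time argument in \cite[\S2]{Kr3}.
Dividing by $a^{11}$ to expose a divergence structure is done in
\cite[Lemma 4.1]{KK}, and this structure is exploited systematically in
\cite{D1,D2}. The comparison with a one-dimensional equation in
Lemma \ref{L2t} is due to \cite{KK0,KK}; we only shorten it. What we
have not seen elsewhere is Lemma \ref{iter} and its use in place of $h$.

Section \ref{main} contains the statements. Section \ref{two} deals with
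$p=2$ and with the passage from estimates to solvability. The splitting
is carried out in Section \ref{aux}, and the case $p>2$ is completed in
Section \ref{end}.

We close with notation. Set $\Omega=(0,\infty)\times\bR^d$ and
$\Omega_T=(0,T)\times\bR^d$, and let $\|\cdot\|_p$ be the norm of
$L_p(\Omega)$. Integrals with no indicated domain are over $\Omega$.
We write $u_{xx'}$ for the collection of $u_{x^jx^k}$ with $k\ge2$, and
$$
\partial^2u=(u_t,u_{xx}),\qquad L_0u=u_t+a^{jk}u_{x^jx^k}.
$$
If $d=1$, everything involving $x'$ is to be omitted. The symbol
$C_0^\infty$ stands for $C_0^\infty(\bR^{d+1})$, so its elements need
not vanish at $t=0$. A \emph{box} of radius $r$ is a set
$$
Q=Q_r(t,x)=(t,t+r^2)\times\big(x+(-r,r)^d\big).
$$
We put $\kappa Q=Q_{\kappa r}(t,x)$ and $Q_r=Q_r(0,0)$. Note that
$Q\subset\Omega$ implies $\kappa Q\subset\Omega$. The average of $g$
over $Q$ is $(g)_Q$. Constants $N$ may change from line to line.

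\section{Main results}\label{main}

The following is assumed throughout.

\begin{assumption}\label{A1}
The coefficients are measurable on $\bR^{d+1}$, the matrix
$a=(a^{jk})$ is symmetric, and for some $\delta\in(0,1)$ and $K>0$
$$
\delta|\xi|^2\le a^{jk}\xi^j\xi^k\le\delta^{-1}|\xi|^2
\quad(\xi\in\bR^d),\qquad |b^j|\le K,\quad |c|\le K.
$$
\end{assumption}

Fix $T\in(0,\infty)$. The space $W^{1,2}_p(\Omega_T)$ consists of the
$u$ with $u,u_x,\partial^2u\in L_p(\Omega_T)$, and $\WO_p(\Omega_T)$ is
its subspace defined by $u(T,\cdot)=0$.

\begin{theorem}[{\cite[Theorem 2.2]{KK}}]\label{T2}
Suppose that $a$ depends only on $(t,x^1)$. Then $L$ maps
$\WO_2(\Omega_T)$ one-to-one onto $L_2(\Omega_T)$, and on
$\WO_2(\Omega_T)$
$$
\|u\|_{W^{1,2}_2(\Omega_T)}\le N(d,\delta,K,T)\|Lu\|_{L_2(\Omega_T)}.
$$
\end{theorem}

For a box $Q=Q_r(t_0,x_0)$, let $a_Q(x^1)$ be the average of
$a(t,x^1,x')$ over
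$(t,x')\in(t_0,t_0+r^2)\times(x_0'+(-r,r)^{d-1})$. The matrix $a_Q$
satisfies Assumption \ref{A1} with the same $\delta$.

\begin{assumption}\label{A2}
There is a function $\omega$ with $\omega(R)\to0$ as $R\downarrow0$ such
that $(|a-a_Q|)_Q\le\omega(R)$ for every box $Q$ of radius at most $R$.
\end{assumption}

In \cite{KK} the oscillation is measured by a quantity $a^\#_R$, built
from averages of $|a(t,x^1,x')-a(s,x^1,y')|$ over cylinders that are
round in $x'$. A box of radius $r$ lies in such a cylinder of radius
$r\sqrt d$, so $(|a-a_Q|)_Q\le N(d)a^\#_{r\sqrt d}$. Thus the hypothesis
of \cite{KK} implies Assumption \ref{A2}. Here is the main theorem.

\begin{theorem}[{\cite[Theorem 2.5]{KK}}]\label{Tp}
Suppose that $2<p<\infty$ and that Assumption \ref{A2} holds. Then $L$
maps $\WO_p(\Omega_T)$ one-to-one onto $L_p(\Omega_T)$, and on
$\WO_p(\Omega_T)$
$$
\|u\|_{W^{1,2}_p(\Omega_T)}\le
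N(d,\delta,K,p,\omega,T)\|Lu\|_{L_p(\Omega_T)}.
$$
\end{theorem}

\begin{remark}
As in \cite{KK}, it is enough that $\omega(R)$ be smaller than a
positive constant depending on $d,\delta,p$ for a single $R$. The
results of \cite[\S2]{KK} on the Dirichlet and oblique derivative
problems in a half space are deduced there from these two theorems by
reflection, and that deduction needs no change.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{two}

Of the three lemmas below, only the first and the third are needed for
Theorem \ref{Tp}.

\begin{lemma}\label{L2}
If $a$ depends only on $x^1$, then for $u\in C_0^\infty$
\begin{equation}\label{basic}
\|\partial^2u\|_2\le N(d,\delta)\|L_0u\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $f=L_0u$. Since
$\int u_tu_{x^1x^1}=\frac12\int_{\bR^d}u_{x^1}^2(0,x)\,dx\ge0$,
multiplying $L_0u=f$ by $u_{x^1x^1}$ and integrating gives
$\delta\|u_{x^1x^1}\|_2\le\|f\|_2+N\|u_{xx'}\|_2$. We recover $u_t$ from
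the equation and obtain
\begin{equation}\label{red}
\|\partial^2u\|_2\le N(\|f\|_2+\|u_{xx'}\|_2).
\end{equation}
So far only Assumption \ref{A1} has been used.

Now fix $l\ge2$ (it is not summed), set $\hat a=a/a^{11}$, and multiply
the equation by $u_{x^lx^l}/a^{11}$. As above,
$\int u_tu_{x^lx^l}/a^{11}\ge0$. Moreover, term by term,
$$
\int\hat a^{jk}u_{x^jx^k}u_{x^lx^l}
=\int\hat a^{jk}u_{x^jx^l}u_{x^kx^l}.
$$
Indeed, by symmetry we may suppose that $k\ge2$ or $j=k=1$. In both
cases $\hat a^{jk}$ is independent of $x^k$ and $x^l$, and we integrate
by parts in these variables. Hence
$\delta^2\|u_{xx^l}\|_2^2\le\delta^{-1}\|f\|_2\|u_{x^lx^l}\|_2$, and
\eqref{red} yields \eqref{basic}.
\end{proof}

\begin{lemma}\label{L2t}
Estimate \eqref{basic} remains true if $a$ depends only on $(t,x^1)$.
\end{lemma}

\begin{proof}
By mollifying $a$ we may suppose that it is smooth, with bounded
derivatives. Let $f=L_0u$ and let $\Delta'$ be the Laplacian in $x'$.
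Since
$\|u_{xx'}\|_2^2=\int\Delta u\,\Delta'u\le N\|u_{xx}\|_2\|\Delta'u\|_2$,
it follows from \eqref{red} that we need only prove
$\|\Delta'u\|_2\le N\|f\|_2$.

Denote the Fourier transform in $x'$ by a tilde. Fix $\xi\ne0$ in
$\bR^{d-1}$, and put $w(t,x^1)=|\tilde u(t,x^1,\xi)|$ and
$\mu=\delta|\xi|^2$. Near a point where $w>0$ we can write
$\tilde ue^{i\xi\cdot x'}=we^{i\theta}$, where $\theta$ is smooth and
real and $\theta_{x'}=\xi$. Multiply the identity
$L_0(we^{i\theta})=\tilde fe^{i\xi\cdot x'}$ by $e^{-i\theta}$ and take
real parts. Since $a^{jk}\theta_{x^j}\theta_{x^k}\ge\mu$, we get
\begin{equation}\label{sub}
w_t+a^{11}w_{x^1x^1}-\mu w\ge-|\tilde f|\quad\text{where }w>0.
\end{equation}

Take $g\in C_0^\infty(\bR^2)$ with $g\ge|\tilde f(\cdot,\cdot,\xi)|$.
By the classical theory of equations with smooth coefficients
\cite{Fr}, the equation
\begin{equation}\label{one}
v_t+a^{11}v_{x^1x^1}-\mu v=-g
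\end{equation}
has a smooth solution $v\ge0$ that vanishes for large $t$ and, on
$\{t\ge0\}$, decays exponentially in $x^1$ together with its
derivatives. We claim that $w\le v$ for $t\ge0$. Otherwise $w-v$ has a
positive maximum on $\{t\ge0\}$. At that point $w>0$, $(w-v)_t\le0$, and
$(w-v)_{x^1x^1}\le0$, which contradicts \eqref{sub} and \eqref{one}.

Let $\|\cdot\|$ be the norm of $L_2((0,\infty)\times\bR)$. Multiplying
\eqref{one} by $v_{x^1x^1}$ and integrating gives
$\delta\|v_{x^1x^1}\|\le\|g\|$. Multiplying it by $-v$ gives
$\mu\|v\|\le\|g\|+\delta^{-1}\|v_{x^1x^1}\|$. Thus
$\mu\|w\|\le(1+\delta^{-2})\|g\|$. Letting $g$ approach $|\tilde f|$ in
$L_2$, we find $|\xi|^2\|\tilde u\|\le N\|\tilde f\|$. It remains to
square, integrate in $\xi$, and use Plancherel's theorem.
\end{proof}

\begin{lemma}\label{solv}
Let $p\ge2$, and let $\mathcal A$ be a convex set of matrix functions
satisfying Assumption \ref{A1} that contains the identity matrix and is
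invariant under shifts in $t$. Suppose that for all $a\in\mathcal A$ and
$u\in C_0^\infty$
\begin{equation}\label{apr}
\|\partial^2u\|_p\le C(\|L_0u\|_p+\|u_x\|_p+\|u\|_p).
\end{equation}
Then, for $a\in\mathcal A$, the operator
$L:\WO_p(\Omega_T)\to L_p(\Omega_T)$ is invertible, and
$\|L^{-1}\|\le N(d,p,K,T,C)$.
\end{lemma}

\begin{proof}
By density and the inequality
$\|u_x\|_p\le\varepsilon\|u_{xx}\|_p+N(\varepsilon)\|u\|_p$, we have
$\|u\|_{W^{1,2}_p(\Omega)}\le N(\|Lu\|_p+\|u\|_p)$ for all
$u\in W^{1,2}_p(\Omega)$. Take $u\in\WO_p(\Omega_T)$, extend it by zero
for $t>T$, and shift the time axis. With
$\varphi(t)=\int_{\bR^d}|u(t,x)|^p\,dx$ we obtain, for $0\le s<T$,
$$
\|u\|^p_{W^{1,2}_p((s,T)\times\bR^d)}
\le N\|Lu\|^p_{L_p(\Omega_T)}+N\int_s^T\varphi(t)\,dt .
$$
Since $u(s,\cdot)=-\int_s^Tu_t\,dt$, the left side is at least
$T^{1-p}\varphi(s)$. Gronwall's inequality gives
$\varphi\le N\|Lu\|^p_{L_p(\Omega_T)}$, and then $s=0$ gives
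$\|u\|_{W^{1,2}_p(\Omega_T)}\le N\|Lu\|_{L_p(\Omega_T)}$.

This bound holds uniformly for the operators
$\tau L+(1-\tau)(\partial_t+\Delta)$, $0\le\tau\le1$. For $\tau=0$ the
range is therefore closed, and it contains $C_0^\infty(\Omega_T)$ by the
heat kernel formula. So it is all of $L_p(\Omega_T)$, and the method of
continuity completes the proof.
\end{proof}

Theorem \ref{T2} follows from Lemmas \ref{L2t} and \ref{solv}.

\section{Auxiliary results for coefficients depending on $x^1$}
\label{aux}

In this section $a=a(x^1)$, the functions $u,v$ are in $C_0^\infty$, and
constants depend only on $d$ and $\delta$. We abbreviate
$$
\|v\|_{(R)}=\|v\|_{L_2(Q_R)},\qquad m=d+2,\qquad \nu=3^m .
$$
Thus $|Q_R|=2^dR^m$.

Apply Lemma \ref{L2} to $\zeta(t/R^2,x/R)v(t,x)$, where
$\zeta\in C_0^\infty$ equals $1$ on $Q_1$ and $0$ on
$\Omega\setminus Q_2$. This gives, for every $R>0$,
\begin{equation}\label{cut}
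\|\partial^2v\|_{(R)}\le
N\big(\|L_0v\|_{(2R)}+R^{-1}\|v_x\|_{(2R)}+R^{-2}\|v\|_{(2R)}\big).
\end{equation}
We also need the elementary inequality
\begin{equation}\label{1d}
\sup_{(-1,1)}|\varphi^{(i)}|\le
N\int_{-1}^1\big(|\varphi|+|\varphi^{(n)}|\big),\qquad 0\le i<n\le2,
\end{equation}
for functions of one variable. Covering $(-R,R)$ by subintervals of
length $2$ with bounded overlap, we deduce from it that
\begin{equation}\label{interp}
\|v_x\|_{(R)}\le N\big(\|v\|_{(R)}+\|v_{xx}\|_{(R)}\big),\qquad R\ge1,
\end{equation}
with $N$ independent of $R$.

Fix a nonnegative $\phi\in C_0^\infty((0,1)\times(-1,1)^{d-1})$ that has
integral one and is even in its second argument. Define
$$
Av(t,x)=\int_{\bR^d}\phi(s,y)\,v(t+s,x^1,x'+y)\,ds\,dy,\qquad S=I-A.
$$
These operators commute with differentiation. Since they do not act on
$x^1$, they also commute with $L_0$.

\begin{lemma}\label{iter}
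For every $R\ge1$,
$$
\|\partial^2S^mu\|_{(R)}\le
N\|L_0u\|_{(\nu R)}+NR^{-m}\|\partial^2u\|_{(\nu R)} .
$$
\end{lemma}

\begin{proof}
By Taylor's formula, $v(t+s,x^1,x'+y)-v(t,x)-y\cdot v_{x'}(t,x)$ equals
$$
\int_0^1\big[s\,v_t(t+\tau s,x^1,x'+y)
+(1-\tau)\,y\cdot v_{x'x'}(t,x^1,x'+\tau y)\,y\big]\,d\tau .
$$
When we integrate against $\phi$, the term linear in $y$ disappears.
Minkowski's inequality therefore gives the second of the bounds
\begin{equation}\label{S}
\|Sv\|_{(R)}\le2\|v\|_{(R+1)},\qquad
\|Sv\|_{(R)}\le N\|\partial^2v\|_{(R+1)},
\end{equation}
and the first is clear for any locally square integrable $v$. By
\eqref{interp}, \eqref{S}, and $2R+1\le3R$,
$$
\|Sv\|_{(2R)}+\|(Sv)_x\|_{(2R)}\le N\|\partial^2v\|_{(3R)} .
$$
Now apply \eqref{cut} to $Sv$. Since $L_0Sv=SL_0v$, we find
\begin{equation}\label{step}
\|\partial^2Sv\|_{(R)}\le
N\|L_0v\|_{(3R)}+NR^{-1}\|\partial^2v\|_{(3R)} .
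\end{equation}
Use \eqref{step} successively for $v=S^{m-1}u,S^{m-2}u,\dots,u$ with the
radii $R,3R,\dots,3^{m-1}R$. Each step contributes a factor at most
$NR^{-1}$. The terms containing $L_0$ are estimated by \eqref{S}:
$$
\|L_0S^ku\|_{(3^{m-k}R)}=\|S^kL_0u\|_{(3^{m-k}R)}
\le2^k\|L_0u\|_{(\nu R)},\qquad 0\le k<m. \qedhere
$$
\end{proof}

\begin{lemma}\label{local}
There are constants $N_0\ge1$ and $N$ such that, with $F=|\partial^2u|$,
for every box $Q$ and every $\kappa\ge1$,
$$
\big([F-N_0(F)_{\nu Q}]_+\big)_Q\le
N\kappa^{m/2}(|L_0u|^2)^{1/2}_{\nu\kappa Q}
+N\kappa^{-m/2}(F^2)^{1/2}_{\nu\kappa Q}.
$$
\end{lemma}

\begin{proof}
Shifts and parabolic dilations preserve our class of operators, so we
may take $Q=Q_1$. The operator $P=I-S^m$ is a linear combination of
$A,\dots,A^m$. Hence it has the same form as $A$, with $\phi$ replaced
by a fixed $\psi\in C_0^\infty((0,m)\times(-m,m)^{d-1})$.

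Let $g$ be $u_t$ or one of the $u_{x^jx^k}$ with $k\ge2$. In the first
case $g_{x^1x^1}=(u_{x^1x^1})_t$, and in the second
$g_{x^1}=(u_{x^1x^j})_{x^k}$. The outer derivative, in $t$ or $x^k$, can
be moved onto $\psi$. Therefore, with $n=2$ in the first case and $n=1$
in the second, for $(t,x)\in Q_1$,
$$
|Pg(t,x)|+|\partial_{x^1}^nPg(t,x)|\le
N\int_{(0,m+1)\times(-m-1,m+1)^{d-1}}F(s,x^1,y)\,ds\,dy .
$$
By \eqref{1d} in the variable $x^1$, it follows that
$|Pg|\le N(F)_{Q_\nu}$ on $Q_1$. Since $g=Pg+S^mg$, we have on $Q_1$
$$
|g|\le N(F)_{Q_\nu}+|\partial^2S^mu| .
$$
The remaining derivative $u_{x^1x^1}$ is expressed through $L_0u$ and
the functions $g$, because $a^{11}\ge\delta$. Thus
$$
F\le N_0(F)_{Q_\nu}+N|L_0u|+N|\partial^2S^mu|\quad\text{on }Q_1 .
$$
The left side of the asserted inequality is consequently at most
$N\|L_0u\|_{(1)}+N\|\partial^2S^mu\|_{(\kappa)}$. Apply Lemma \ref{iter}
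with $R=\kappa$, and recall that $|Q_{\nu\kappa}|^{1/2}=N\kappa^{m/2}$.
\end{proof}

\section{Proof of Theorem \ref{Tp}}\label{end}

For $z\in\Omega$, let $Mg(z)$ be the supremum of $(|g|)_Q$ over the
boxes with $z\in Q\subset\Omega$. The Hardy--Littlewood theorem
\cite[Ch.~I]{St} says that $\|Mg\|_s\le N(d,s)\|g\|_s$ for $1<s<\infty$.
We keep $m$, $\nu$, and $N_0$ from Section \ref{aux}.

\begin{lemma}\label{real}
Let $1<p<\infty$ and $\rho>0$, and let $F,\Phi\in L_p(\Omega)$ be
nonnegative, with $F$ continuous. Suppose that for boxes
$Q\subset\Omega$
\begin{align}
\big([F-N_0(F)_{\nu Q}]_+\big)_Q&\le(\Phi)_Q
&&\text{if the radius is less than }\rho,\label{h1}\\
(F)_Q&\le(\Phi)_Q&&\text{if the radius equals }\rho.\label{h2}
\end{align}
Then $\|F\|_p\le N(d,p,N_0)\|\Phi\|_p$.
\end{lemma}

\begin{proof}
Up to a null set, partition $\Omega$ into boxes of radius $\rho$, each
of these into $2^m$ boxes of radius $\rho/2$, and so on. Call all these
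boxes dyadic. For $\lambda>0$ the set $E=\{MF>\lambda\}$ is open. Up to
a null set, it is the disjoint union of the maximal dyadic boxes
contained in it. Put $N_1=2^mN_0$. We claim that each maximal box $Q$
satisfies
$$
\int_Q[F-N_1\lambda]_+\le\int_Q\Phi .
$$
If its radius is $\rho$, this follows from \eqref{h2}. Otherwise its
dyadic parent $\hat Q$ contains a point at which $MF\le\lambda$. Since
$\nu Q\subset\nu\hat Q$, we get
$(F)_{\nu Q}\le2^m(F)_{\nu\hat Q}\le2^m\lambda$, and \eqref{h1} applies.

Outside $E$ we have $F\le MF\le\lambda$. Summing over $Q$ thus gives
$$
\int[F-N_1\lambda]_+\le\int_{\{MF>\lambda\}}\Phi .
$$
Multiply by $\lambda^{p-2}$ and integrate over $\lambda>0$. The result
is
$$
\|F\|_p^p\le pN_1^{p-1}\int\Phi\,(MF)^{p-1}
\le N\|\Phi\|_p\|F\|_p^{p-1}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tp}]
The matrices satisfying Assumptions \ref{A1} and \ref{A2} with given
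$\delta$ and $\omega$ form a set $\mathcal A$ as in Lemma \ref{solv}. So
it suffices to prove \eqref{apr} with $C=C(d,\delta,p,\omega)$.

Take $u\in C_0^\infty$, and put $f=L_0u$ and $F=|\partial^2u|$. Set
$$
q=(p+2)/2\in(2,p),\qquad \gamma=1/2-1/q,\qquad M_qg=(M|g|^q)^{1/q},
$$
so that $\|M_qg\|_p\le N\|g\|_p$. Let $\kappa\ge1$ and $R>0$ be
parameters, and let $\rho=R/(\nu\kappa)$. Below, $N$ and $N_2$ depend
only on $d,\delta,p$.

For a box $B\subset\Omega$ of radius at most $R$, let
$L_Bu=u_t+a_B^{jk}(x^1)u_{x^jx^k}$. Then $|L_Bu|\le|f|+|a-a_B|F$. By
H\"older's inequality, the boundedness of $a$, and Assumption \ref{A2},
\begin{equation}\label{freeze}
(|L_Bu|^2)_B^{1/2}\le M_qf+N\omega(R)^\gamma M_qF
\quad\text{at every point of }B.
\end{equation}
Define
$$
\Phi=N_2\Big[\kappa^{m/2}M_qf
+\big(\kappa^{m/2}\omega(R)^\gamma+\kappa^{-m/2}\big)M_qF
+\rho^{-1}M_qu_x+\rho^{-2}M_qu\Big].
$$
If $N_2$ is large enough, the hypotheses of Lemma \ref{real} hold.
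Indeed, \eqref{h1} follows from Lemma \ref{local} for the operator $L_B$
with $B=\nu\kappa Q$, together with \eqref{freeze}. Likewise, \eqref{h2}
follows from the Cauchy--Schwarz inequality, a shift of \eqref{cut} for
$L_B$ with $B=2Q$, and \eqref{freeze}. We conclude that
\begin{multline*}
\|F\|_p\le N\big(\kappa^{m/2}\omega(R)^\gamma+\kappa^{-m/2}\big)\|F\|_p\\
+N\big(\kappa^{m/2}\|f\|_p+\rho^{-1}\|u_x\|_p+\rho^{-2}\|u\|_p\big).
\end{multline*}
Choose first $\kappa$ and then $R$ so that the coefficient of $\|F\|_p$
on the right is at most $1/2$. Since $\|F\|_p<\infty$, this proves
\eqref{apr} and the theorem.
\end{proof}

\end{document}
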